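\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\dimB}{\overline{\dim}_B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Singular set under a supercritical gradient bound]{The dimension of the singular set of the Navier--Stokes equations under a supercritical bound on the velocity gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the singular set of a suitable weak solution of the three dimensional Navier--Stokes equations with $\nabla u\in L^q_tL^p_x$.
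Robinson and Sadowski (2012) bounded its Hausdorff dimension when $2<p\le q$ and asked whether this restriction can be relaxed.
We remove it, and obtain the bound $\max\{p,q\}(2/q+3/p-2)$.
We also bound the box-counting dimensions of the singular set and of its time slices.
The bound for the slices is strictly smaller than the recent Hausdorff dimension bound of Wang, Wei and Ye (2026).
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Let $\Omega\subset\R^3$ be open and $0<T<\infty$.
This paper concerns the Navier--Stokes equations
\begin{equation}
\label{E11}
\begin{split}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\pi=0 \quad &\text{ in } \Omega\times(0,T) \\
\dv u=0 \quad &\text{ in } \Omega\times(0,T)
\end{split}
\end{equation}
for a velocity $u$ and a pressure $\pi$.
The pair $(u,\pi)$ is always a suitable weak solution in the sense of Section \ref{S2}.
Our results are local, so no boundary or initial condition is imposed.
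A point $z=(x,t)\in\Omega\times(0,T]$ is called regular if $u$ is essentially bounded in some cylinder $Q(z,r)=B(x,r)\times(t-r^2,t)$.
The remaining points form the singular set $S$, and its time slices are $S_t=\{x:(x,t)\in S\}$.

The study of the size of $S$ began with Scheffer \cite{Sc77}.
Caffarelli, Kohn and Nirenberg \cite{CKN82} deduced from $\nabla u\in L^2_tL^2_x$ that $\cP^1(S)=0$, where $\cP^d$ is the parabolic Hausdorff measure.
At the other extreme, Beir\~ao da Veiga \cite{Be95} showed that $\nabla u\in L^q_tL^p_x$ with $2/q+3/p=2$ and $p>3/2$ rules out singularities.
It is natural to ask what happens between these two assumptions.

For conditions on the velocity itself the answer is known.
If $u\in L^q_tL^p_x$, then the dimension of $S$ is at most $\max\{p,q\}(2/q+3/p-1)$ in the relevant range of exponents.
This is due to Gustafson, Kang and Tsai \cite{GKT07} for the Hausdorff dimension, and to Robinson and Sadowski \cite{RS12} and Wang and Wu \cite{WW22} for the box-counting dimension.
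Conditions on the pressure were treated by Barker and Wang \cite{BW23}.

For the gradient the picture has been incomplete.
Assume that
\begin{equation}
\label{E12}
\nabla u\in L^q(0,T;L^p(\Omega)),\qquad 1<p,q<\infty,\qquad 0<\kappa:=\frac2q+\frac3p-2<1 .
\end{equation}
Robinson and Sadowski \cite{RS12} bounded the Hausdorff dimension of $S$ by $q\kappa$ when $2<p\le q$, and they raised the question of relaxing the restriction on the exponents.
Partial answers were given by Wang and Wu \cite{WW22} and recently by Wang, Wei and Ye \cite{WWY26}.
These authors convert \eqref{E12} into a bound in $L^2_tH^{1+s}_x$ and then apply a partial regularity theorem for that space.
In this way \cite[Corollary 1.5]{WWY26} bounds the Hausdorff dimension of the slice at the first blow-up time, in the whole space, by
\begin{equation}
\label{E13}
\max\{2q',q\}\,\kappa ,
\end{equation}
where a prime denotes the conjugate exponent.

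In this paper we answer the question for all exponents, and we also obtain box-counting estimates.
The statements involve the following numbers.

\begin{defn}
For $p,q,\kappa$ as in \eqref{E12} we put
\[
\ell=\max\{p,q\},\qquad d=\ell\kappa,\qquad
\lambda=
\begin{cases}
1-\kappa & \text{if } p\le3,\\[2pt]
2-\dfrac{6p}{q(5p-6)} & \text{if } p>3.
\end{cases}
\]
We write $\dimB$ for the upper box-counting dimension.
In space-time it refers to the parabolic distance $\max\{|x-y|,|t-s|^{1/2}\}$.
\end{defn}

One checks that $0<\lambda\le1$.
Our first result settles the question of Robinson and Sadowski.

\begin{thm}
\label{T1}
If \eqref{E12} holds, then $\cP^d(S)=0$.
\end{thm}

We have $d<1$ exactly when $1/p+1/q<1$ and $3/p+1/q<2$.
These inequalities force $p,q>1$ and $\kappa<1$, so the restrictions in \eqref{E12} exclude no finite supercritical pair with $d<1$.
For example, if $\nabla u\in L^2_tL^p_x$ with $2\le p<3$, then $\cP^{3-p}(S)=0$.
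This joins the theorem of \cite{CKN82} to that of \cite{Be95}.
In the same example \eqref{E13} equals $12/p-4$, which is less than one only for $p>12/5$.

Our second result concerns coverings by sets of equal size.

\begin{thm}
\label{T2}
Assume \eqref{E12}.
Let $K\subset\Omega$ be compact and $0<t_0<T$.
Then
\begin{equation}
\label{E14}
\dimB(S_t\cap K)\le\max\Big\{p,\frac{2p'}3\Big\}\,\kappa\qquad\text{for every } t\in(0,T],
\end{equation}
and
\begin{equation}
\label{E15}
\dimB\big(S\cap(K\times[t_0,T])\big)\le d+q\kappa\Big(\frac1\lambda-1\Big).
\end{equation}
\end{thm}

The right side of \eqref{E14} is $p\kappa$ when $p\ge5/3$.
It is always strictly smaller than \eqref{E13}, because $\kappa>0$ means $p<3q'/2$ and $\kappa<1$ means $2p'/3<q$.
For $p<3$, a space-time box-counting bound also follows from \cite{RS12,WW22} and the Sobolev embedding.
That bound is $\max\{3p/(3-p),q\}\kappa$, and it can be smaller or larger than \eqref{E15}.
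For $p\ge3$ the embedding loses the scaling, whereas \eqref{E15} still tends to zero with $\kappa$.
On the critical line we get the following statement, whose analogue for the velocity is due to Wang and Zhang \cite{WZ14}.

\begin{cor}
\label{C1}
Let $3\le p<\infty$ and $2/q+3/p=2$.
Suppose that $t\mapsto\norm{\nabla u(t)}_{L^p(\Omega)}$ belongs to the weak space $L^{q,\infty}(0,T)$, with quasinorm $M$.
Then every slice $S_t$ has at most $C(p)M^p$ points, and $\dimB(S\cap(K\times[t_0,T]))=0$ for all $K$ and $t_0$ as above.
\end{cor}

Theorem \ref{T1} needs no new regularity criterion.
It follows from a criterion of \cite{GKT07} and the summation in mixed norms already used for the velocity.
That criterion requires smallness at all small scales, so it says nothing about box-counting dimensions.
Most of the paper is therefore devoted to Proposition \ref{P2}, which requires smallness of the gradient at a single scale and no smallness of the velocity or the pressure.

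Several known ideas enter its proof.
We remove the pressure by Wolf's local projection \cite{Wo15,Wo17}.
We control the kinetic energy by an interpolation which is sublinear in the energy, as Choe, Wolf and Yang \cite{CWY18} do for subquadratic norms of the gradient.
We absorb it between nested cylinders, as in Guevara and Phuc \cite{GP17}.
Finally, our cylinders follow the volume preserving flow of the mollified velocity.
This device is due to Vasseur \cite{Va10}; see also \cite{VY21}.

\begin{rem}
The exponent $d$ is the one suggested by scaling.
Imagine $n^j$ disjoint copies of a fixed smooth profile, rescaled to size $\tau^j$, for each $j\ge1$.
They accumulate on a set of dimension $\log n/\log(1/\tau)$.
If the copies of one generation are simultaneous, as in Scheffer's solutions of the Navier--Stokes inequality \cite{Sc87}, then $\nabla u\in L^q_tL^p_x$ precisely when this dimension is below $p\kappa$.
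If they occur at different times, the threshold is $q\kappa$.
This count is only a heuristic, and we do not claim that solutions of \eqref{E11} attain any of our bounds.
\end{rem}

\section{Preliminaries}
\label{S2}

\begin{defn}[suitable weak solutions]
Let $U\subset\R^3$ be open and let $I$ be a bounded open interval.
A pair $(u,\pi)$ is a suitable weak solution in $U\times I$ if
\[
u\in L^\infty(I;L^2(U)),\qquad \nabla u\in L^2(U\times I),\qquad \pi\in L^{3/2}(U\times I),
\]
and the equations \eqref{E11} and the inequality
\begin{equation}
\label{E21}
\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\dv\big(|u|^2u+2\pi u\big)\le0
\end{equation}
hold in the sense of distributions.
We often omit the pressure and call $u$ a suitable weak solution.
\end{defn}

\begin{nota}
We write $B(r)=B(0,r)$ and $Q(r)=Q((0,0),r)$, and $\inn{f}_B$ is the mean of $f$ over a ball $B$.
The norm of $L^a_tL^b_x$ on a cylinder $Q$ is $\norm{\cdot}_{a,b;Q}$, and we drop $Q$ when it is clear.
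The symbol $\lesssim$ hides constants that depend only on the exponents, unless stated otherwise.
\end{nota}

We use two cases of \cite[Theorem 1.1]{GKT07}.

\begin{lem}[criteria of Gustafson, Kang and Tsai]
\label{L21}
Let $p,q,\kappa$ be as in \eqref{E12}.
There is $\epsilon_0=\epsilon_0(p,q)>0$ with the following property.
If $u$ is a suitable weak solution in some cylinder $Q(z,R)$, then each of the conditions
\begin{align}
\label{E22}
&\limsup_{r\to0}r^{-\kappa}\norm{\nabla u}_{q,p;Q(z,r)}\le\epsilon_0, \\
\label{E23}
&\lim_{r\to0}r^{-2}\iint_{Q(z,r)}|u|^3\,dx\,dt=0
\end{align}
implies that $z$ is regular.
\end{lem}

We also need the $L^b$ theory of the stationary Stokes system; see \cite{GSS94} and \cite[Section IV.6]{Ga11}.

\begin{lem}[the Stokes pressure]
\label{L22}
Let $1/2\le R\le1$, $B=B(R)$ and $1<b<\infty$.
For every $F\in W^{-1,b}(B)$ there is a unique pair $(w,\sigma)\in W^{1,b}_0(B)\times L^b(B)$ with
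\[
-\Delta w+\nabla\sigma=F,\qquad \dv w=0,\qquad \inn{\sigma}_B=0 .
\]
The linear operator $\cE_RF:=\sigma$ satisfies
\begin{equation}
\label{E24}
\norm{\cE_RF}_{W^{k+1,b}(B)}\le C(b)\norm{F}_{W^{k,b}(B)},\qquad k=-1,0,1 .
\end{equation}
\end{lem}

By uniqueness, $\cE_R$ does not depend on $b$, and
\begin{equation}
\label{E25}
\cE_R\nabla\psi=\psi-\inn{\psi}_B\qquad\text{for }\psi\in L^b(B).
\end{equation}
If $\dv F=0$, then $\cE_RF$ is harmonic.

\section{Local energy inequalities}
\label{S3}

We first record what happens when a potential flow is subtracted from a solution.

\begin{lem}[local energy inequality I]
\label{L31}
Let $(u,\pi)$ be a suitable weak solution in $U\times I$, and let $H\in W^{1,3/2}(I;L^{3/2}(U))$ be harmonic in $x$.
Put
\[
h=\nabla H,\qquad v=u-h,\qquad \sigma=\pi+\partial_tH+\tfrac12|h|^2 .
\]
Then, in the sense of distributions,
\begin{gather}
\label{E31}
\partial_tv-\Delta v+\dv(u\otimes u-h\otimes h)+\nabla\sigma=0,\qquad \dv v=0, \\
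\label{E32}
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\dv\big(|v|^2u+2\sigma v\big)+2\big((v\cdot\nabla)h\big)\cdot v\le0 .
\end{gather}
\end{lem}

\begin{proof}
By the interior estimates for harmonic functions, $h\in W^{1,3/2}(I;C^k(\overline{U'}))$ for all $k$ and all $U'\Subset U$.
With the pressure $-\partial_tH-|h|^2/2$, the field $h$ solves \eqref{E11} almost everywhere and satisfies \eqref{E21} with equality.
Subtracting the equations for $u$ and $h$ gives \eqref{E31}.

For $\phi\in C_c^\infty(U\times I)$, the regularity of $h$ allows us to test the equation for $u$ with $h\phi$ and the equation for $h$ with $u\phi$.
The sum is an identity for $\partial_t(u\cdot h)$.
We combine it with \eqref{E21} for $u$ and for $h$, according to $|v|^2=|u|^2-2u\cdot h+|h|^2$, and obtain \eqref{E32}.
\end{proof}

\begin{lem}[moving frames]
\label{L32}
Let $u$ be a suitable weak solution in $U\times I$ and let $(t-r^2,t)\subset I$.
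Let $X\in W^{2,3/2}(t-r^2,t;\R^3)$ satisfy $\overline{B(X(s),r)}\subset U$ for $t-r^2\le s\le t$.
Then
\begin{equation}
\label{E33}
\widetilde u(y,\tau)=r\big[u(X(s)+ry,s)-\dot X(s)\big],\qquad s=t+r^2\tau,
\end{equation}
is a suitable weak solution in $Q(1)$.
A point $(y,\tau)\in B(1)\times(-1,0]$ is regular for $\widetilde u$ if and only if $(X(s)+ry,s)$ is regular for $u$.
\end{lem}

\begin{proof}
We may assume that $U$ is bounded.
Apply Lemma \ref{L31} with $H=\dot X(s)\cdot x$, so that $\nabla h=0$ and $v=u-\dot X$.
The $C^1$ change of variables $x\mapsto x-X(s)$ turns $\partial_s+u\cdot\nabla$ into $\partial_s+v\cdot\nabla$.
Thus \eqref{E31} and \eqref{E32} become \eqref{E11} and \eqref{E21} for $(v,\sigma)$, and it remains to rescale.
The last assertion holds because $\dot X$ is bounded.
\end{proof}

From here through Proposition \ref{P1}, $u$ is a suitable weak solution in $Q(1)$, and $q,m$ are fixed exponents with
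\begin{equation}
\label{E34}
1<q,m<\infty,\qquad \frac2q+\frac3m<2 .
\end{equation}
The equations show that $u\in W^{1,3/2}(-1,0;W^{-1,3/2}(B(R)))$ for $1/2\le R\le1$.
Hence Lemma \ref{L31} applies in $Q(R)$ with $H=\cE_Ru$.
We denote the resulting functions by $h_R$, $v_R$ and $\sigma_R$.

\begin{defn}[functionals I]
Let
\[
N(u)=\inf\big\{\norm{f}_{3,3;Q(1)}+\norm{g}_{q,m;Q(1)}:\ u=f+g\big\},
\]
and for $1/2\le R\le1$ let
\begin{align*}
\Phi(R)&=\esssup_{-R^2<t<0}\int_{B(R)}|v_R|^2\,dx+\iint_{Q(R)}|\nabla v_R|^2\,dx\,dt, \\
W(R)&=\norm{v_R}_{3,3;Q(R)}+\norm{v_R}_{2q',2m';Q(R)}, \\
P(R)&=\iint_{Q(R)}\big|\sigma_R-\inn{\sigma_R}_{B(R)}\big|\,|v_R|\,dx\,dt .
\end{align*}
\end{defn}

The norm $N$ is monotone under pointwise domination, and $N(u)\le\norm{u}_{3,3;Q(1)}<\infty$.
By \eqref{E24}, the function $\Phi$ is bounded on $[1/2,1]$.
By \eqref{E24} with $k=0$, there are nonnegative functions $f,g$ on $Q(R)$ such that
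\begin{equation}
\label{E35}
|u|+|h_R|\le f+g,\qquad \norm{f}_{3,3}+\norm{g}_{q,m}\lesssim N(u).
\end{equation}

\begin{lem}[local energy inequality II]
\label{L33}
For $1/2\le\rho<R\le1$
\[
\Phi(\rho)\lesssim(R-\rho)^{-4}\big[(1+N(u))W(R)^2+P(R)\big].
\]
\end{lem}

\begin{proof}
Write $\delta=R-\rho$, $v=v_R$ and $h=h_R$.
Since $h$ is a gradient, \eqref{E25} gives $v_\rho=v-\nabla\cE_\rho v$ in $Q(\rho)$.
Hence, by \eqref{E24},
\begin{equation}
\label{E36}
\Phi(\rho)\lesssim\esssup_{-\rho^2<t<0}\int_{B(\rho)}|v|^2\,dx+\iint_{Q(\rho)}|\nabla v|^2\,dx\,dt .
\end{equation}
Choose a smooth function $0\le\phi\le1$ which equals one in $Q(\rho)$, is supported in $B(R-\delta/2)\times(-R^2,0]$, and satisfies $|\partial_t\phi|+|\nabla\phi|^2+|\nabla^2\phi|\lesssim\delta^{-2}$.
We test \eqref{E32} with $\phi$, up to almost every time.
The mean of $\sigma_R$ does not contribute because $\dv v=0$.
So the right side of \eqref{E36} is at most a constant times
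\[
\delta^{-2}\iint_{Q(R)}|v|^2(1+|u|)\,dx\,dt+\delta^{-1}P(R)+\iint_{Q(R)}\phi\,|v|^2|\nabla h|\,dx\,dt .
\]
On the support of $\phi$ we have $|\nabla h|\lesssim\delta^{-4}\norm{h(t)}_{L^1(B(R))}$, as $h$ is harmonic.
Finally, \eqref{E35} and the H\"older inequality give
\[
\iint_{Q(R)}|v|^2\big(|u|+\norm{h(t)}_{L^1(B(R))}\big)\,dx\,dt\lesssim N(u)W(R)^2 .
\]
Together with $\norm{v}_{2,2}\lesssim W(R)$, this proves the lemma.
\end{proof}

\section{A pressure inequality}
\label{S4}

The next estimate involves neither the original pressure nor the product $h_R\otimes h_R$.
The latter matters when $q<2$, since $N(u)$ then does not control $h_R$ in $L^2_t$.

\begin{lem}[pressure inequality]
\label{L41}
Let $1/2\le R\le1$ and $F=u\otimes u-h_R\otimes h_R$.
Then
\begin{equation}
\label{E41}
\sigma_R-\inn{\sigma_R}_{B(R)}=\cE_R\dv(\nabla v_R-F).
\end{equation}
Moreover, for some $\gamma=\gamma(q,m)\in(1,3/2]$,
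\begin{equation}
\label{E42}
\norm{F}_{\gamma,\gamma;Q(R)}\lesssim N(u)W(R),\qquad
P(R)\lesssim\Phi(R)^{1/2}W(R)+N(u)W(R)^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\sigma_R\in L^{3/2}(Q(R))$, and \eqref{E25} gives $\cE_Rv_R=0$.
Applying $\cE_R$ to \eqref{E31} yields \eqref{E41}.

Since $F=v_R\otimes u+h_R\otimes v_R$, we can use \eqref{E35} to write $F=F_1+F_2$ with $|F_1|\le|v_R|f$ and $|F_2|\le|v_R|g$.
Put $a=2q'$ and $b=2m'$, so that $1/a'=1/a+1/q$ and $1/b'=1/b+1/m$.
The H\"older inequality gives
\[
\norm{F_1}_{3/2,3/2}+\norm{F_2}_{a',b'}\lesssim N(u)W(R).
\]
This proves the first estimate in \eqref{E42}, with $\gamma=\min\{3/2,a',b'\}$.
By \eqref{E41} and \eqref{E24} with $k=-1$,
\[
P(R)\lesssim\norm{\nabla v_R}_{2,2}\norm{v_R}_{2,2}
+\norm{F_1}_{3/2,3/2}\norm{v_R}_{3,3}
+\norm{F_2}_{a',b'}\norm{v_R}_{a,b},
\]
and the second estimate follows.
\end{proof}

\section{Interpolation and control of the kinetic energy}
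\label{S5}

The strict inequality in \eqref{E34} makes $W^2$ sublinear in $\Phi$.

\begin{lem}[interpolation inequality]
\label{L51}
There is $\eta=\eta(q,m)\in(0,1)$ such that for $1/2\le R\le1$
\[
W(R)\lesssim\Phi(R)^{(1-\eta)/2}N(u)^\eta .
\]
\end{lem}

\begin{proof}
By \eqref{E34}, both pairs $(a,b)=(3,3)$ and $(a,b)=(2q',2m')$ satisfy
\begin{equation}
\label{E51}
2<a<\infty,\qquad 2<b<6,\qquad \frac2a+\frac3b>\frac32 .
\end{equation}
Define $a_1,b_1$ by $1/a=\eta+(1-\eta)/a_1$ and $1/b=\eta+(1-\eta)/b_1$.
If $\eta$ is small, then $(a_1,b_1)$ also satisfies \eqref{E51}.
The Sobolev and H\"older inequalities then give $\norm{v_R}_{a_1,b_1}\lesssim\Phi(R)^{1/2}$.
By \eqref{E35} we have $\norm{v_R}_{1,1}\lesssim N(u)$.
The lemma follows from $\norm{v_R}_{a,b}\le\norm{v_R}_{a_1,b_1}^{1-\eta}\norm{v_R}_{1,1}^\eta$.
\end{proof}

\begin{lem}[energy bound]
\label{L52}
If $N(u)\le1$, then
\[
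\Phi(1/2)^{1/2}+W(1/2)\lesssim N(u).
\]
\end{lem}

\begin{proof}
Write $N=N(u)$.
For $1/2\le\rho<R\le1$, Lemmas \ref{L33}, \ref{L41} and \ref{L51} give
\[
\Phi(\rho)\lesssim(R-\rho)^{-4}\big[\Phi(R)^{1-\eta}N^{2\eta}+\Phi(R)^{1-\eta/2}N^\eta\big].
\]
By the Young inequality,
\[
\Phi(\rho)\le\tfrac12\Phi(R)+C(R-\rho)^{-8/\eta}N^2 .
\]
Since $\Phi$ is bounded, the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi83} yields $\Phi(1/2)\lesssim N^2$.
The bound for $W(1/2)$ then follows from Lemma \ref{L51}.
\end{proof}

\section{Regularity at one scale}
\label{S6}

In the next two lemmas we write $v=v_{1/2}$ and $h=h_{1/2}$.
The first is a compactness argument in the manner of Lin \cite{Li98}.

\begin{lem}
\label{L61}
There is $C_1=C_1(q,m)$ with the following property.
For every $\theta\in(0,1/8]$ there is $\epsilon(\theta)>0$ such that $N(u)\le\epsilon(\theta)$ implies
\[
\norm{v}_{3,3;Q(2\theta)}\le C_1\theta^{5/3}N(u).
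\]
\end{lem}

\begin{proof}
Take any sequence of suitable weak solutions $u^k$ with $0<N_k:=N(u^k)\to0$, and put $w^k=v^k/N_k$.
By Lemma \ref{L52}, the sequence $w^k$ is bounded in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ on $Q(1/2)$, by a constant depending only on $q,m$.
By Lemmas \ref{L41} and \ref{L52}, the corresponding tensors satisfy $\norm{F^k}_{\gamma,\gamma}\lesssim N_k^2$.
It follows from \eqref{E31} and \eqref{E41} that $\partial_tw^k$ is bounded in $L^\gamma_tW^{-1,\gamma}_x$.
By the Aubin--Lions lemma and the bound in $L^{10/3}$, a subsequence converges in $L^3(Q(1/2))$ to a field $w$.

The limit is divergence free and obeys the same energy bound.
Taking the curl of \eqref{E31} and using $F^k/N_k\to0$, we see that $\curl w$ solves the heat equation in $Q(1/2)$.
Therefore $|\Delta w|=|\curl\curl w|\lesssim1$ in $Q(3/8)$.
Since $\norm{w(t)}_{L^2(B(1/2))}\lesssim1$ for almost every $t$, we get $|w|\lesssim1$ in $Q(1/4)$.
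Thus $\norm{w}_{3,3;Q(2\theta)}\le C_0\theta^{5/3}$ with $C_0=C_0(q,m)$.

Set $C_1=2C_0$.
If the lemma failed for some $\theta$, there would be a sequence as above with $\norm{w^k}_{3,3;Q(2\theta)}>C_1\theta^{5/3}$ for all $k$, which is impossible.
\end{proof}

\begin{lem}[decay]
\label{L62}
There are $\theta\in(0,1/8]$ and $\epsilon_1>0$, depending only on $q,m$, such that the following holds when $N(u)\le\epsilon_1$.
\begin{enumerate}
\item The solution $u^\theta(x,t)=\theta u(\theta x,\theta^2t)$ satisfies $\norm{u^\theta}_{3,3;Q(1)}\le\frac12\norm{u}_{3,3;Q(1)}$.
\item There is a path $X$ with $X(0)=0$ such that the solution $\widetilde u$ of Lemma \ref{L32}, with $t=0$ and $r=\theta$, satisfies
\[
N(\widetilde u)\le\tfrac12N(u),\qquad \norm{\widetilde u}_{3,3;Q(1)}\le\tfrac12\norm{u}_{3,3;Q(1)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We choose $\theta$ first and then $\epsilon_1\le\epsilon(\theta)$.
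Write $N=N(u)$ and $L=\norm{u}_{3,3;Q(1)}$, and recall that $N\le L$.
For $-1/4<t<0$ let
\[
a(t)=\sup_{B(1/4)}\big(|h(t)|+|\nabla h(t)|\big)\lesssim\norm{h(t)}_{L^1(B(1/2))} .
\]
By \eqref{E24} we have $\norm{a}_{L^3}\lesssim L$.
By \eqref{E35} we have $a\le a_1+a_2$ with $\norm{a_1}_{L^3}+\norm{a_2}_{L^q}\lesssim N$.

Since $u=v+h$, Lemma \ref{L61} gives
\[
\norm{u^\theta}_{3,3;Q(1)}\lesssim\theta^{-2/3}\norm{v}_{3,3;Q(\theta)}+\theta^{1/3}\norm{a}_{L^3}\lesssim\theta^{1/3}L .
\]

For the second part let $X(t)=\int_0^th(0,s)\,ds$.
Then $X\in W^{2,3/2}$ and $|X|\lesssim N$, so $|X|\le\theta$ if $\epsilon_1$ is small.
For $(y,\tau)\in Q(1)$ and $s=\theta^2\tau$, the point $X(s)+\theta y$ lies in $B(2\theta)$.
Hence
\[
|\widetilde u(y,\tau)|\le\theta\,|v(X(s)+\theta y,s)|+2\theta^2a(s).
\]
By Lemma \ref{L61}, the first term has norm at most $C_1\theta N$ in $L^3(Q(1))$.
It follows that
\[
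N(\widetilde u)\lesssim\big(\theta+\theta^{4/3}+\theta^{2-2/q}\big)N,\qquad
\norm{\widetilde u}_{3,3;Q(1)}\lesssim\big(\theta+\theta^{4/3}\big)L .
\]
The implied constants do not depend on $\theta$, and $q>1$.
So a small $\theta$ gives all three inequalities.
\end{proof}

The following velocity criterion is an auxiliary step.
It was proved by Wolf \cite{Wo15} for $q=m=3$, by Wang, Wu and Zhou \cite{WWZ18} for $q=m>5/2$, and by Kwon \cite{Kw23} for $q,m>2$.
We need it also for time exponents close to one.

\begin{prop}
\label{P1}
Assume \eqref{E34}.
There is $\epsilon_2=\epsilon_2(q,m)>0$ such that, if $\norm{u}_{q,m;Q(1)}\le\epsilon_2$, then every point of $B(1/2)\times(-1/2,0]$ is regular.
\end{prop}

\begin{proof}
For such a point $z$ we have $Q(z,1/2)\subset Q(1)$.
After translation and scaling, it suffices to show that the origin is regular when $N(u)\le\epsilon_1$.

Part (2) of Lemma \ref{L62} can be applied repeatedly, and each application at least halves the $L^3$ norm.
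After finitely many steps we reach a suitable weak solution $u^*$ with $\norm{u^*}_{3,3;Q(1)}\le\epsilon_1$.
As $N$ is bounded by the $L^3$ norm, part (1) can now be applied repeatedly to $u^*$.
It gives
\[
\theta^{-2j}\iint_{Q(\theta^j)}|u^*|^3\,dx\,dt\to0\qquad\text{as } j\to\infty,
\]
which implies \eqref{E23}.
So the origin is regular for $u^*$.
Each change of frame fixes the origin, and by Lemma \ref{L32} the origin is regular for $u$.
\end{proof}

We now return to a solution in $\Omega\times(0,T)$ which satisfies \eqref{E12}.
Fix a nonnegative $\varphi\in C_c^\infty(B(1))$ with integral one.
When $\overline{B(x,r)}\subset\Omega$, put
\[
u_r(x,t)=\int u(x+ry,t)\varphi(y)\,dy .
\]
This field is divergence free.
By \eqref{E11} it belongs to $W^{1,3/2}(0,T;C^k)$ on compact sets for every $k$, and we take its continuous representative.

\begin{defn}[functionals II]
Let $s\mapsto X_r(s;x,t)$ solve $\dot X=u_r(X,s)$ with $X(t)=x$.
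Suppose that $r^2<t\le T$ and that $\overline{B(X_r(s;x,t),r)}\subset\Omega$ for $t-r^2\le s\le t$.
We then define
\begin{align*}
G_r(x,t)&=r^{-\kappa}\Big(\int_{t-r^2}^t\norm{\nabla u(s)}_{L^p(B(X_r(s;x,t),r))}^q\,ds\Big)^{1/q}, \\
M_r(t)&=r^{-q\kappa}\int_{t-r^2}^t\norm{\nabla u(s)}_{L^p(\Omega)}^q\,ds .
\end{align*}
\end{defn}

\begin{prop}
\label{P2}
There is $\epsilon=\epsilon(p,q)>0$ such that, if $G_r(x,t)\le\epsilon$, then every point $(y,s)$ with
\[
t-r^2/2<s\le t,\qquad |y-X_r(s;x,t)|<r/2
\]
is regular.
\end{prop}

\begin{proof}
Since $q>1$ and $\kappa<1$, there is $m$ satisfying \eqref{E34} such that $W^{1,p}(B(1))\subset L^m(B(1))$.
Indeed, take $m=3p/(3-p)$ if $p<3$, and take $m$ large otherwise.
The path $X=X_r(\cdot\,;x,t)$ satisfies $\ddot X=\partial_tu_r+(u_r\cdot\nabla)u_r\in L^{3/2}$, so Lemma \ref{L32} applies to it.
By the choice of $X$, the solution \eqref{E33} satisfies $\int\widetilde u(y,\tau)\varphi(y)\,dy=0$ for almost every $\tau$.
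The Sobolev--Poincar\'e inequality gives
\[
\norm{\widetilde u}_{q,m;Q(1)}\lesssim\norm{\nabla\widetilde u}_{q,p;Q(1)}=G_r(x,t).
\]
The conclusion follows from Proposition \ref{P1} and Lemma \ref{L32}.
\end{proof}

\section{Counting inequalities}
\label{S7}

Assume \eqref{E12}, and fix a compact set $K\subset\Omega$ and $0<t_0<T$.
Choose a smooth open set $\Omega'\Subset\Omega$ and $\delta>0$ such that $K_3\subset\Omega'$, where $K_j$ is the closed $j\delta$-neighborhood of $K$.
Since $u\in L^\infty_tL^2_x$, we have $|u_r|\le Cr^{-3/2}$ on $K_2$ for $r<\delta$.
A trajectory of $u_r$ therefore moves at most $Cr^{1/2}$ in time $r^2$.
We fix $0<r_0<\min\{1,\delta/2,t_0^{1/2}\}$ so small that, for $r\le r_0$, trajectories starting in $K_1$ stay in $K_2$ for time $r^2$, forward or backward within $[0,T]$.
The flow maps are injective and preserve volume.

\begin{lem}[volume inequality]
\label{L71}
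For $0<r\le r_0$ and $t_0\le t\le T$
\[
\big|\{x\in K_1:G_r(x,t)>\epsilon\}\big|\lesssim r^3M_r(t)^{\ell/q}.
\]
\end{lem}

\begin{proof}
Let $g(x,s)=\norm{\nabla u(s)}_{L^p(B(X_r(s;x,t),r))}$.
By preservation of volume and the Fubini theorem,
\[
\int_{K_1}g(x,s)^p\,dx\le|B(r)|\,\norm{\nabla u(s)}_{L^p(\Omega)}^p .
\]
We also have $g(x,s)\le\norm{\nabla u(s)}_{L^p(\Omega)}$.
Since $\ell\ge p$, these two bounds give
\[
\norm{g(\cdot,s)}_{L^\ell(K_1)}\lesssim r^{3/\ell}\norm{\nabla u(s)}_{L^p(\Omega)} .
\]
Since $\ell\ge q$, the Minkowski inequality yields
\[
\norm{G_r(\cdot,t)}_{L^\ell(K_1)}^q\le r^{-q\kappa}\int_{t-r^2}^t\norm{g(\cdot,s)}_{L^\ell(K_1)}^q\,ds\lesssim r^{3q/\ell}M_r(t).
\]
The Chebyshev inequality completes the proof.
\end{proof}

\begin{defn}
For a set of times $I$, let $n(I,r)$ be the largest number of points of $K\cap\bigcup_{s\in I}S_s$ with mutual distances at least $4r$.
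\end{defn}

By maximality, $K\cap\bigcup_{s\in I}S_s$ is covered by $n(I,r)$ balls of radius $4r$.

\begin{lem}[counting inequality]
\label{L72}
Let $0<\rho\le r\le r_0$ and $t_0\le t\le T$.
Let $I\subset(t-\rho^2/2,t]$ be an interval containing $t$, possibly $I=\{t\}$, such that
\begin{equation}
\label{E71}
\int_I\norm{u_\rho(s)}_{L^\infty(K_2)}\,ds\le r .
\end{equation}
Then $n(I,r)\lesssim M_\rho(t)^{\ell/q}$.
\end{lem}

\begin{proof}
Let $(y_j,s_j)\in S\cap(K\times I)$, $1\le j\le n(I,r)$, satisfy $|y_i-y_j|\ge4r$ for $i\ne j$.
Put
\[
A_j=\big\{X_\rho(t;y,s_j):y\in B(y_j,\rho/2)\big\}.
\]
Then $|A_j|=|B(\rho/2)|$.
By \eqref{E71} we have $A_j\subset B(y_j,3r/2)\subset K_1$, so the sets $A_j$ are disjoint.
If $x\in A_j$, then $|y_j-X_\rho(s_j;x,t)|<\rho/2$.
As $(y_j,s_j)$ is singular, Proposition \ref{P2} forces $G_\rho(x,t)>\epsilon$.
The result follows from Lemma \ref{L71} at the radius $\rho$.
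\end{proof}

\begin{lem}[displacement inequality]
\label{L73}
Let $0<\beta<\lambda$.
There is a constant $C_*\ge1$, which may depend on $u$, $\Omega'$ and $\beta$, such that
\[
\int_I\norm{u_r(s)}_{L^\infty(K_2)}\,ds\le C_*\rho^\beta
\]
whenever $0<\rho\le r\le r_0$ and $I\subset(0,T]$ is an interval of length at most $\rho^2$.
\end{lem}

\begin{proof}
Let $k(s)=1+\norm{\nabla u(s)}_{L^p(\Omega)}$, so that $k\in L^q(0,T)$.
If $p<3$, the Sobolev inequality on $\Omega'$ and the bound in $L^\infty_tL^2_x$ give $|u_r|\le C\rho^{1-3/p}k(s)$ on $K_2$.
The integral over $I$ is then at most $C\rho^{1-3/p}\rho^{2-2/q}=C\rho^{1-\kappa}$.
If $p=3$, we use the same estimate with a slightly smaller space exponent.
If $p>3$, the Gagliardo--Nirenberg inequality gives
\[
\norm{u(s)}_{L^\infty(\Omega')}\le Ck(s)^\alpha,\qquad \alpha=\frac{3p}{5p-6}<1 .
\]
The integral is then at most $C\rho^{2-2\alpha/q}=C\rho^\lambda$.
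\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S8}

We may assume $d\le1$, because the case $p=q=2$ applies to every suitable weak solution and gives $\cP^1(S)=0$.

Let $E_j$ be disjoint measurable subsets of $\Omega\times(0,T)$ with union $E$, and let $a_j(t)=\norm{1_{E_j}\nabla u(t)}_{L^p(\Omega)}$.
We use the Minkowski inequality, with $\ell\ge q$, and then the inequality $\ell\ge p$.
This gives
\[
\Big(\sum_j\Big(\int_0^Ta_j^q\,dt\Big)^{\ell/q}\Big)^{q/\ell}
\le\int_0^T\Big(\sum_ja_j^\ell\Big)^{q/\ell}dt
\le\int_0^T\Big(\sum_ja_j^p\Big)^{q/p}dt,
\]
that is,
\begin{equation}
\label{E81}
\sum_j\norm{1_{E_j}\nabla u}_{q,p}^\ell\le\norm{1_E\nabla u}_{q,p}^\ell .
\end{equation}

Fix $\delta>0$.
Condition \eqref{E22} fails at every $z\in S$.
So there is $r_z<\delta$ with $Q(z,r_z)\subset\Omega\times(0,T)$ and
\[
\norm{\nabla u}_{q,p;Q(z,r_z)}>\epsilon_0r_z^\kappa .
\]
By the Vitali lemma for the parabolic distance, we can select countably many disjoint balls, with centers $z_j\in S$ and radii $r_j=r_{z_j}$, whose enlargements by the factor five cover $S$.
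The cylinders $E_j=Q(z_j,r_j)$ lie in these balls and hence are disjoint.
By \eqref{E81},
\begin{equation}
\label{E82}
\sum_jr_j^d\lesssim\norm{1_E\nabla u}_{q,p}^\ell .
\end{equation}
In particular, $|E|\lesssim\sum_jr_j^5\lesssim\delta^{5-d}\norm{\nabla u}_{q,p}^\ell$, which tends to zero with $\delta$.
Since $p$ and $q$ are finite, dominated convergence shows that the right side of \eqref{E82} also tends to zero.
Therefore $\cP^d(S)=0$.
\qed

\section{Proof of Theorem \ref{T2}}
\label{S9}

We begin with the time slices.
Given $t\in(0,T]$, we use Section \ref{S7} with some $t_0<t$.
Choose $q_0$ with $\max\{1,2p'/3\}<q_0\le q$, which is possible because $q>1$ and $\kappa<1$.
Then \eqref{E12} also holds for the pair $(p,q_0)$, with $\kappa_0=2/q_0+3/p-2\in(0,1)$.
Apply Lemma \ref{L72} to this pair, with $I=\{t\}$ and $\rho=r$.
Writing $\ell_0=\max\{p,q_0\}$, we obtain
\begin{equation}
\label{E91}
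n(\{t\},r)\lesssim\Big(r^{-q_0\kappa_0}\int_{t-r^2}^t\norm{\nabla u(s)}_{L^p(\Omega)}^{q_0}\,ds\Big)^{\ell_0/q_0}.
\end{equation}
Since $\kappa_0-\kappa=2/q_0-2/q$, the H\"older inequality in time gives
\[
n(\{t\},r)\lesssim r^{-\ell_0\kappa}\norm{\nabla u}_{q,p}^{\ell_0}.
\]
Hence $\dimB(S_t\cap K)\le\ell_0\kappa$.
Letting $q_0$ decrease to $\max\{1,2p'/3\}$ proves \eqref{E14}.

We turn to \eqref{E15}.
Fix $0<\beta<\lambda$ and let $0<r\le r_0$.
Define $\rho$ by $C_*\rho^\beta=r$, and note that $\rho\le r$.
Cover $[t_0,T]$ by the intervals $I_i=(\tau_i-\rho^2/2,\tau_i]$, where $\tau_i=T-i\rho^2/2$ and $i$ runs over the nonnegative integers with $\tau_i\ge t_0$.
Put $n_i=n(I_i,r)$.
Then $S\cap(K\times[t_0,T])$ is covered by $\sum_in_i$ sets of parabolic diameter at most $8r$.

By Lemma \ref{L73}, condition \eqref{E71} holds on $I_i$ both for $u_\rho$ and for $u_r$.
We may therefore apply Lemma \ref{L72} at both radii, and we get
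\[
n_i\lesssim M_\rho(\tau_i)^{\ell/q},\qquad
n_i\lesssim M_r(\tau_i)^{\ell/q}\le r^{-\ell\kappa}\norm{\nabla u}_{q,p}^\ell .
\]
Use the first bound for $n_i^{q/\ell}$ and the second for $n_i^{1-q/\ell}$.
Each time belongs to at most two of the intervals $(\tau_i-\rho^2,\tau_i)$.
Hence
\[
\sum_in_i\le Cr^{-(\ell-q)\kappa}\sum_iM_\rho(\tau_i)
\le Cr^{-(\ell-q)\kappa}\rho^{-q\kappa}
\le Cr^{-(\ell-q)\kappa-q\kappa/\beta},
\]
where $C$ does not depend on $r$.
Letting $\beta$ increase to $\lambda$ proves \eqref{E15}.
\qed

\begin{proof}[Proof of Corollary \ref{C1}]
For $q_0<q$ close to $q$, the pair $(p,q_0)$ satisfies \eqref{E12} with $\kappa_0=2/q_0-2/q$.
We have $q_0<2<p$, so $\ell_0=p$.
The weak bound implies
\[
\int_{t-r^2}^t\norm{\nabla u(s)}_{L^p(\Omega)}^{q_0}\,ds\lesssim M^{q_0}r^{2-2q_0/q}=M^{q_0}r^{q_0\kappa_0}.
\]
Fix one such $q_0$, depending only on $p$.
Then \eqref{E91} gives $n(\{t\},r)\le C(p)M^p$ for all small $r$.
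The constant does not depend on $K$, so $S_t$ has at most $C(p)M^p$ points.

Finally, apply \eqref{E15} to $(p,q_0)$ and let $q_0$ increase to $q$.
Then $\kappa_0\to0$, while $\lambda$ tends to $(4p-3)/(5p-6)>0$.
So the box-counting dimension is zero.
\end{proof}

\end{document}
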